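\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{main}{Theorem}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\absys}{absys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\def\XX{\mathcal{X}}
\def\Hy{\mathcal{H}}
\def\G{\mathrm{G}}
\def\LL{\mathrm{L}}
\def\An{\mathrm{A}}
\def\cO{\mathcal{O}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fp{\mathfrak{p}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}

\begin{document}

\title[Systoles of congruence coverings]
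{Systoles of congruence coverings via contracting vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Belolipetsky and Weinberger
on the growth of absolute $k$-dimensional systoles along congruence
coverings of a compact arithmetic manifold. The polylogarithmic lower
bound and the power lower bound both come from flowing for unit time
along an explicit vector field. No systolic or isoperimetric inequality
is used. The upper bounds come from the pigeonhole principle and a
dimension count.
\end{abstract}

\maketitle

\section{Introduction}

Let $\XX$ be the symmetric space of a semisimple Lie group $H$ with no
compact factors, and let $n$ be its dimension and $r$ its real rank.
Good examples to keep in mind are $H=\SL_3(\R)$ and
$H=\SL_2(\R)\times\SL_2(\R)$. Fix a closed arithmetic manifold
$M=\Gamma\backslash\XX$ and regular congruence coverings $M_i\to M$ of
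degrees $d_i\to\infty$. The \emph{absolute systole} $\absys_k(M_i)$
measures the least $k$-volume that a subset of $M_i$ must have if no
homotopy pushes it into dimension $k-1$. It is of order $\log d_i$ for
$k=1$ and of order $d_i$ for $k=n$. Gromov \cite{Gromov96} asked what
happens in between, and suggested that the behavior should change at
$k=r$. Belolipetsky and Weinberger proved the following result, in
which $r_1\le r$ is the strongly orthogonal rank of $M$ (see
Section~\ref{sec:sor}).

\begin{main}[\cite{BW}]\label{thmA}
If $1\le k\le\max\{1,r_1\}$, then $\absys_k(M_i)$ lies between two
positive multiples of $\log^k d_i$. If $r<k\le n$, then it lies between
two positive powers of $d_i$. Both statements hold for all large $i$.
\end{main}

The purpose of this paper is to give a simpler proof. The detailed
statement, which also covers the dimensions between $r_1$ and $r$, is
Theorem~\ref{thm:main}.

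The heart of the matter is the lower bounds, and \cite{BW} obtains them
by two different arguments. For $k\le r$ it invokes Gromov's systolic
inequality for essential polyhedra \cite{Gromov83}. For $k>r$ it
performs surgery on an almost minimal chain, using the linear
isoperimetric inequality above the rank \cite{Leu}, the coarea formula
and the Federer--Fleming deformation. Of these tools we keep only the
last, in an elementary form: a set that cannot be pushed into dimension
$k-1$ has a definite volume in some unit ball. We then write down a
diffeomorphism, isotopic to the identity, that shrinks $k$-volume by a
definite factor in this ball and stretches it by at most $e^\delta$
elsewhere. It follows at once that $\absys_k$ is at least a constant
times $1/\delta$. If the injectivity radius is $R$, one vector field
gives $\delta=O(R^{-k})$ for every $k$, and a second gives an
exponentially small $\delta$ for $k>r$.

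The ingredients have a history. Testing against a field of positive
tangential divergence is how monotonicity formulas for minimal
varieties are proved, and Anderson's formula \cite{And} was applied to
systoles by Guth and Lubotzky \cite{GL}. The closest work after
\cite{BW} is that of Fr\k{a}czyk and Lowe \cite{FL}, who use
monotonicity formulas in rank one to bound absolute systoles of
octonionic hyperbolic manifolds. Connell, McReynolds and Wang
\cite{CMW} build volume contracting flows from Busemann functions.
Contraction along a Weyl chamber lies behind the isoperimetric
inequalities of \cite{Leu,Isl}, and weighted radial deformations are
used for filling inequalities in \cite{Lyt}. Our observation is that a
single cut-off flow, applied to an arbitrary competitor, already gives
both lower bounds. Nothing has to be minimized, cut or filled.

For the upper bounds we use the same test sets as \cite{BW}: flat tori,
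totally geodesic submanifolds and skeleta. Short tori are found by the
pigeonhole principle, as in the Moore bound for graphs. A dimension
count replaces Vdovin's theorem on abelian subgroups of finite simple
groups \cite{Vdo}, and the arithmeticity of totally geodesic
submanifolds is not needed. The arithmetic estimates in \cite{BW} are
carried out for principal congruence subgroups. Section~\ref{sec:level}
supplies what is needed for all normal ones, and can be skipped by a
reader interested only in the principal case.

One point should be stated plainly. We prove Theorem~\ref{thmA}, all
the inequalities of \cite[Theorem~4.1(i)]{BW}, and the exponents given
there for the intermediate range, with no additional assumption. The
supplement on totally geodesic submanifolds in
\cite[Theorem~4.1(ii)]{BW} is derived there from the assertion that the
fundamental group of the submanifold lies in a proper algebraic
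subgroup over the field of definition. That assertion can fail (see
\ref{rem:subfield}). We prove the supplement whenever it holds, and for
all principal coverings of rational level. Theorem~\ref{thmA} does not
depend on this supplement.

\subsection*{Notation}
We write $f\ll g$ if $f\le Ag$ with a constant $A$ independent of the
covering, and $f\asymp g$ if $f\ll g\ll f$. The norm of an ideal $J$ is
$|J|$, and $\Z_2=\Z/2\Z$. We fix a point $o\in\XX$ and put
$\rho=\dist(o,\cdot)$.

\section{Preliminaries}\label{sec:prelim}

Our reference for arithmetic groups is \cite[Chapters~4 and~7]{PR}.

\subsection{Arithmetic subgroups and congruence coverings}\label{sec:arith}
We take $H$ connected and with trivial center. As in \cite{BW}, the
lattice $\Gamma<H$ is irreducible and $M$ is a closed manifold. Thus
there are a number field $K$ with ring of integers $\cO$, a simply
connected absolutely almost simple $K$-group $\G\subset\GL_m$, and an
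epimorphism $\phi\colon\G(K\otimes_\Q\R)\to H$ with compact kernel,
such that
\[
\Delta=\{g\in\G(\cO):\phi(g)\in\Gamma\}
\]
has finite index in $\G(\cO)$ and $\phi(\Delta)$ has finite index in
$\Gamma$. We use three classical facts. The group $\Delta$ is Zariski
dense in $\G$ (Borel density), so the finite kernel of $\phi|_\Delta$
is central. The closure of $\Delta$ in
$\G(\widehat\cO)=\prod_\fp\G(\cO_\fp)$ is open (strong approximation).
Since $M$ is compact, $\G(K)$ has no nontrivial unipotent elements
(Godement's criterion).

For a nonzero ideal $J\subset\cO$ let $\Delta(J)$ be the group of
$g\in\Delta$ with $g\equiv1\pmod J$. A regular covering
$M'=\Gamma'\backslash\XX\to M$ is a \emph{congruence covering} if
$\Gamma'\supset\phi(\Delta(J))$ for some $J$. It is \emph{principal} if
equality holds. We denote its degree by $d$ and put
$\Delta'=\Delta\cap\phi^{-1}(\Gamma')$. This is a normal subgroup of
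$\Delta$, and
\[
[\Delta:\Delta']\le d\ll[\Delta:\Delta'],\qquad
[\Gamma':\phi(\Delta')]\ll1 .
\]

Let $\fg_\cO$ be the lattice of integral matrices in the Lie algebra
$\fg$ of $\G$. The \emph{level} of the covering is the ideal $I$
generated by the entries of the matrices $gxg^{-1}-x$ with
$g\in\Delta'$ and $x\in\fg_\cO$. It is the smallest ideal such that
$\Delta'$ acts trivially on $\fg_\cO/I\fg_\cO$. We have
\begin{equation}\label{eq:level}
d\ll|I|^{4m^2}.
\end{equation}
For a principal covering this is clear, because $I\subset J$ and
$[\Delta:\Delta(J)]\le|J|^{m^2}$. The general case is proved in
Section~\ref{sec:level}.

We also need the usual point count. If $\LL$ is a connected
$K$-subgroup of $\GL_m$, then
\begin{equation}\label{eq:count}
\#\bigl(\LL(\widehat\cO)\bmod J\bigr)=|J|^{\dim\LL+o(1)}
\qquad(|J|\to\infty).
\end{equation}
If $\LL\subset\G$, the same formula holds for the image of
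$\LL(\widehat\cO)$ in $\GL(\fg_\cO/J\fg_\cO)$. Indeed, both orders are
multiplicative in $J$, and for $J=\fp^j$ they are within a factor $A$
of $|J|^{\dim\LL}$, with $A$ independent of $\fp$ and $j$. At almost
all primes this follows from Hensel's lemma, the estimate
$(q-1)^{\dim\LL}\le\#\LL(\F_q)\le(q+1)^{\dim\LL}$
\cite[Lemma~3.5]{Nori}, and the finiteness of the center of $\G$. At
the other primes one uses the logarithm as a chart. Finally, $J$ has
$o(\log|J|)$ prime divisors. By strong approximation, both formulas for
$\LL=\G$ remain true with $\Delta$ in place of $\G(\widehat\cO)$.

\begin{lemma}\label{lem:inj}
The injectivity radius $R$ of a regular congruence covering of large
degree $d$ satisfies $R\gg\log d$.
\end{lemma}

\begin{proof}
Some nontrivial element of $\Gamma'$ moves some point by $2R$. A
bounded power of it has the form $\phi(g)\ne1$ with $g\in\Delta'$.
After conjugation in $\Delta$ we may assume that the point is at
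bounded distance from $o$. By the \v{S}varc--Milnor lemma $g$ then has
word length $O(R+1)$ in $\Delta$. Let $x$ run over a fixed finite
generating set of $\fg_\cO$. The entries of the matrices $gxg^{-1}-x$
lie in $I$, they are not all zero, and all their Galois conjugates are
at most $e^{O(R+1)}$ in absolute value. Taking norms gives
$|I|\le e^{O(R+1)}$, and \eqref{eq:level} completes the proof.
\end{proof}

\begin{lemma}\label{lem:index}
Fix a subgroup $\Lambda<\Delta$ whose Zariski closure has dimension
$h<\dim\G$. There is $\gamma<1$ such that
$[\Lambda:\Lambda\cap\Delta']\ll d^\gamma$ for all regular congruence
coverings. For principal coverings any $\gamma>h/\dim\G$ will do.
\end{lemma}

\begin{proof}
Passing to a subgroup of finite index, we may assume that the closure
of $\Lambda$ is connected. In the principal case \eqref{eq:count} gives
$[\Lambda:\Lambda\cap\Delta']\le|J|^{h+o(1)}$ and
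$d=|J|^{\dim\G+o(1)}$. In general, $\Lambda\Delta'$ and $\Lambda$ have
the same image in $\GL(\fg_\cO/I\fg_\cO)$. Hence, for large $d$,
\eqref{eq:count} and \eqref{eq:level} give
\[
[\Delta:\Lambda\Delta']\ge|I|^{1-o(1)}\ge d^{1/(5m^2)} .
\]
It remains to note that
$[\Lambda:\Lambda\cap\Delta']=[\Delta:\Delta']/[\Delta:\Lambda\Delta']$.
\end{proof}

\subsection{Systoles}
Let $M'=\Gamma'\backslash\XX$ be any finite covering of $M$, and let
$1\le k\le n$. Call a compact piecewise smooth polyhedron $C\subset M'$
\emph{$k$-essential} if its inclusion is not homotopic to a map into a
$(k-1)$-dimensional subpolyhedron. Then $\absys_k(M')$ is the infimum
of $\vol_k(C)$ over the $k$-essential $C$, where $\vol_k$ is Hausdorff
measure. We fix a smooth triangulation of $M$ by simplices of diameter
less than $1$, and lift it to every covering.

\begin{lemma}\label{lem:essential}
The following subsets of $M'$ are $k$-essential:
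\begin{itemize}
\item[(a)] the image of a complete totally geodesic $k$-dimensional
subspace $Y\subset\XX$ on which a subgroup $\Pi<\Gamma'$ acts
cocompactly;
\item[(b)] the $k$-skeleton of $M'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise, by homotopy lifting, the inclusion
$\Pi\backslash Y\to\Pi\backslash\XX$ factors up to homotopy through a
polyhedron of dimension $k-1$. But it is a homotopy equivalence, and
$H_k(\Pi\backslash Y;\Z_2)\ne0$.

(b) For any local system $B$, restriction to the $k$-skeleton is
injective on $H^k(M';B)$. If the skeleton were not $k$-essential, we
would get $H^k(\Gamma';B)=0$ for all $B$. This forces
$\mathrm{cd}\,\Gamma'<k$ \cite[VIII.2.1]{Brown}, whereas
$H^n(M';\Z_2)\ne0$.
\end{proof}

The next lemma is the projection argument of Federer and Fleming
\cite{FF}, which plays the same role in \cite{BW}.

\begin{lemma}\label{lem:FF}
There is $\varepsilon=\varepsilon(M)>0$ such that every $k$-essential
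$C\subset M'$ satisfies $\vol_k(C\cap B(p,1))\ge\varepsilon$ for some
$p\in M'$.
\end{lemma}

\begin{proof}
Regard the simplices as regular Euclidean ones of side $1$, which
changes volumes by bounded factors. Put
$\mu(E)=\max_\sigma\vol_k(E\cap\sigma)$, the maximum being over closed
simplices. We must show that $\mu(C)\gg1$, and may assume that
$\mu(C)<\infty$.

Let $E$ be a compact subset of the $j$-skeleton, with $j>k$ and
$\mu(E)<\infty$. Let $\sigma$ be a $j$-simplex, and let $y\notin E$ lie
in the concentric simplex of half the size. The radial projection
$\pi_y$ from $y$ to $\partial\sigma$ has Lipschitz constant
$\ll|x-y|^{-1}$ near $x$, so
\[
\vol_k\pi_y(E\cap\sigma)\ll\int_{E\cap\sigma}|x-y|^{-k}\,d\vol_k(x).
\]
As $k<j$, the average of the right side over $y$ is
$\ll\vol_k(E\cap\sigma)$. Choose in each $\sigma$ a point $y\notin E$
where it is at most the average. The projections together homotope $E$
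onto a compact subset $E'$ of the $(j-1)$-skeleton. Each simplex meets
boundedly many others, so $\mu(E')\ll\mu(E)$.

After $n-k$ steps $C$ has been homotoped onto a compact subset $E$ of
the $k$-skeleton with $\mu(E)\ll\mu(C)$. This set contains a whole
$k$-simplex, since otherwise one more round of projections would move
it into the $(k-1)$-skeleton.
\end{proof}

\subsection{The real rank and flat tori}\label{sec:flats}
The lattice $\Gamma$ contains a free abelian subgroup of rank $r$
\cite{Mos,PrRag}. By the flat torus theorem \cite[II.7.1]{BH}, a free
abelian subgroup of $\Gamma$ with basis $g_1,\dots,g_k$ acts
cocompactly, by translations, on a $k$-dimensional flat in $\XX$. The
translation vector of $g_j$ has length at most $\dist(o,g_jo)$, so the
quotient torus has volume at most $\prod_j\dist(o,g_jo)$.

\section{Strongly orthogonal rank}\label{sec:sor}

Consider families of $K$-homomorphisms $\iota_j\colon\An^{(j)}\to\G$
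with central kernels, where each $\An^{(j)}$ is an almost simple
$K$-group of type $\An_1$. We require that the images commute pairwise
and meet trivially in $\G(K)$, and that each $\An^{(j)}$ be noncompact
at every archimedean place where $\G$ is. Following \cite{BW}, the
largest size of such a family is the \emph{strongly orthogonal rank}
$r_1$. Put $r_1'=\max\{1,r_1\}$. We need just one consequence of the
definition.

\begin{lemma}\label{lem:free}
The group $\Gamma$ contains $r_1'$ pairwise commuting free subgroups of
rank two.
\end{lemma}

\begin{proof}
Since $\An^{(j)}(K\otimes_\Q\R)$ is noncompact, the arithmetic
subgroups of $\An^{(j)}$ are Zariski dense, and hence not virtually
solvable. One of them is mapped by $\iota_j$ into $\Delta$. By the Tits
alternative \cite{Tits} it contains a free group of rank two. This free
group embeds in $\Gamma$ under $\phi\circ\iota_j$, because the kernel
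is finite. If $r_1=0$, apply the Tits alternative to $\Delta$ itself.
\end{proof}

\section{Contracting vector fields}\label{sec:fields}

For a vector field $V$ and a tangent $k$-plane $P$ with orthonormal
basis $e_1,\dots,e_k$, put
$\dv_PV=\sum_i\langle\nabla_{e_i}V,e_i\rangle$. This is the logarithmic
rate at which the flow of $V$ changes $k$-volume along $P$. For a
function $u\ge0$ the product rule gives
\begin{equation}\label{eq:product}
\dv_P(uV)\ge u\dv_PV-|\nabla u|\,|V| .
\end{equation}

\begin{prop}\label{prop:flow}
Let $V$ be a smooth vector field on $\XX$ with $|V|\le1$ and $\dv_PV>0$
for all $k$-planes $P$. Let $v(t)$ be the supremum of $|V|$ on
$\{\rho\ge t\}$. Then every finite covering $M'$ of $M$ of injectivity
radius $R\ge4$ satisfies
\[
\absys_k(M')\gg\frac{R}{v(R/2)} .
\]
\end{prop}

\begin{proof}
By compactness, $\dv_PV\ge\kappa>0$ on the ball $B(o,2)$. Choose a
smooth function $\chi\colon\XX\to[0,1]$ with compact support in
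$B(o,R)$, equal to $1$ on $B(o,R/2)$, and with $|\nabla\chi|\le3/R$.
Put $W=-\chi V$. By \eqref{eq:product},
\[
\dv_PW\le\delta:=\frac{3v(R/2)}{R}\ \text{ everywhere},\qquad
\dv_PW\le-\kappa\ \text{ on }B(o,2).
\]

Let $C\subset M'$ be $k$-essential and of finite $k$-volume, and take
$p$ from Lemma~\ref{lem:FF}. Since $\XX$ is homogeneous, we can
identify $B(p,R)$ with $B(o,R)$. We regard $W$ as a field on $M'$ that
vanishes outside this ball. Let $\Phi$ be the time-one map of its flow.
As $|W|\le1$, a trajectory starting in $B(p,1)$ stays in $B(p,2)$ up to
time one. So $\Phi$ multiplies $k$-volume by at most $e^{-\kappa}$ on
$B(p,1)$, and by at most $e^\delta$ elsewhere. The polyhedron $\Phi(C)$
is again $k$-essential, and therefore
\[
\absys_k(M')\le\vol_k\Phi(C)
\le e^\delta\vol_k(C)-(1-e^{-\kappa})\varepsilon .
\]
Taking the infimum over $C$, which is finite by
Lemma~\ref{lem:essential}(b), we get
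\[
(e^\delta-1)\absys_k(M')\ge(1-e^{-\kappa})\varepsilon .
\]
Finally, $e^\delta-1\le2\delta$ because $\delta<1$.
\end{proof}

\begin{prop}\label{prop:lower}
There is $\lambda>0$ such that every finite covering $M'$ of $M$ of
injectivity radius $R\ge4$ satisfies
\[
\absys_k(M')\gg R^k\ \text{ for }1\le k\le n,\qquad
\absys_k(M')\gg e^{\lambda R/2}\ \text{ for }r<k\le n .
\]
\end{prop}

\begin{proof}
In both cases we apply Proposition~\ref{prop:flow} to a field $V=uZ$.

First take $Z=\nabla(\rho^2/2)$ and $u=(1+\rho^2)^{-k/2}$. Then
$|Z|=\rho$, and $\dv_PZ\ge k$ because the curvature is nonpositive.
Also
\[
|\nabla u|\,|Z|=ku\,\frac{\rho^2}{1+\rho^2}<ku .
\]
Hence $\dv_PV>0$ by \eqref{eq:product}. Since
$|V|\le\min\{1,\rho^{1-k}\}$, the first bound follows.

Now let $k>r$. The Iwasawa decomposition identifies $\XX$ with a
solvable group carrying a left-invariant metric. Its Lie algebra is the
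orthogonal sum $\fa\oplus\bigoplus_{\alpha>0}\fh_\alpha$, where
$\dim\fa=r$ and the $\fh_\alpha$ are the positive restricted root
spaces. Choose a unit vector $a\in\fa$ with
$\lambda:=\min_{\alpha>0}\alpha(a)>0$, and let $Z$ be the
left-invariant field $-a$. (It is the gradient of a Busemann function.)
A left-invariant field $w$ has constant length, so
\[
\langle\nabla_wZ,w\rangle=\langle[w,Z],w\rangle
=\langle[a,w],w\rangle=\sum_{\alpha>0}\alpha(a)|w_\alpha|^2 .
\]
This form is nonnegative, and it is at least $\lambda$ on unit vectors
orthogonal to $\fa$. Every $k$-plane contains such a vector, so
$\dv_PZ\ge\lambda$. Take $u=(\cosh\rho)^{-\lambda}$. Then
\[
|\nabla u|\,|Z|=\lambda u\tanh\rho<\lambda u ,
\]
and again $\dv_PV>0$. Since
$|V|\le\min\{1,2^\lambda e^{-\lambda\rho}\}$, the second bound follows.
\end{proof}

\section{Growth of absolute systoles}\label{sec:absys}

We can now prove the detailed form of Theorem~\ref{thmA}.

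\begin{theorem}\label{thm:main}
Let $M$ be as in Section~\ref{sec:arith}.
\begin{itemize}
\item[(i)] There are positive constants $a_k$, $b_k$, $\beta_k$ and
$\gamma_k\le1$ such that every regular congruence covering $M'\to M$ of
sufficiently large degree $d$ satisfies
\begin{align*}
a_k\log^kd&\le\absys_k(M')\le b_k\log^kd &&(1\le k\le r_1'),\\
a_k\log^kd&\le\absys_k(M')< b_kd^{\gamma_k} &&(r_1'<k\le r),\\
a_kd^{\beta_k}&\le\absys_k(M')\le b_kd^{\gamma_k} &&(r<k\le n).
\end{align*}
\item[(ii)] In the middle range $\gamma_k<1$. For principal coverings
one may take $\gamma_k=\frac13+\epsilon$ there, with any $\epsilon>0$,
and $\gamma_k=\frac13$ unless $\G$ has type $\An_1$.
\item[(iii)] Let $r<k<n$, and let $N$ be a closed totally geodesic
$k$-manifold immersed in a finite covering of $M$. If
$\Delta\cap\phi^{-1}(\pi_1N)$ is not Zariski dense in $\G$, then one
may take $\gamma_k<1$. This condition always holds when the Lie algebra
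of $H$ is absolutely simple. Without it, one may still take
$\gamma_k<1$ for the principal coverings in which $J$ is generated by a
rational integer.
\end{itemize}
\end{theorem}

\begin{proof}
All the lower bounds follow from Proposition~\ref{prop:lower} and
Lemma~\ref{lem:inj}. We prove the upper bounds one range at a time.

\medskip

{\bf 1.} Let $k\le r_1'$, and take pairwise commuting free subgroups
$F_1,\dots,F_k$ of $\Gamma$ from Lemma~\ref{lem:free}. Put
$t=\lfloor\log_2d\rfloor+1$. In $F_j$ there are $2^t>d$ positive words
of length $t$, so two of them lie in the same coset of $\Gamma'$. Their
quotient is an element $g_j\in F_j\cap\Gamma'$ with $g_j\ne1$ and
$\dist(o,g_jo)\ll\log d$.

The $g_j$ commute. A relation $\prod_jg_j^{s_j}=1$ would make
$g_j^{s_j}$ central in $F_j$, and so $s_j=0$. Thus they form a basis of
a free abelian group of rank $k$. Its flat torus has volume
$\ll\log^kd$ by Section~\ref{sec:flats}, and
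Lemma~\ref{lem:essential}(a) applies.

\medskip

{\bf 2.} Suppose that a fixed subgroup $\Lambda<\Delta$ acts
cocompactly on a totally geodesic $k$-dimensional subspace $Y$.
Lemma~\ref{lem:essential}(a) with $\Pi=\phi(\Lambda\cap\Delta')$ gives
\begin{equation}\label{eq:lift}
\absys_k(M')\ll[\Lambda:\Lambda\cap\Delta'] .
\end{equation}

For $k\le r$, let $\Lambda$ be the preimage in $\Delta$ of a free
abelian subgroup of $\Gamma$ of rank $k$, and let $Y$ be its flat. The
commutators of $\Lambda$ lie in the finite center of $\G$, so the
identity component of its Zariski closure is commutative. This
component is a torus, because $\G(K)$ has no nontrivial unipotent
elements. Its dimension is therefore at most the absolute rank $l$
of~$\G$. There are at least $2l$ roots, so $l/\dim\G\le\frac13$, with
equality only in type $\An_1$. Now \eqref{eq:lift} and
Lemma~\ref{lem:index} give the middle upper bound together with (ii).

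\medskip

{\bf 3.} For every $k$ the $k$-skeleton of $M'$ has volume $\ll d$, so
$\gamma_k=1$ is admissible by Lemma~\ref{lem:essential}(b). This
completes the proof of (i).

For (iii), put $\Lambda=\Delta\cap\phi^{-1}(\pi_1N)$, and let
$Y\subset\XX$ be the corresponding lift of $N$. The first assertion
follows from \eqref{eq:lift} and Lemma~\ref{lem:index}.

Next, $\Lambda$ normalizes the Lie algebra $\mathfrak s$ of the
stabilizer of $Y$ in $H$. We claim that $\mathfrak s$ is not an ideal.
The identity component of the stabilizer is transitive on $Y$. If
$\mathfrak s$ were an ideal, we would thus have
$Y=\XX_1\times\{x\}\subset\XX_1\times\XX_2=\XX$, where $\mathfrak s$
acts trivially on $\XX_2$ and $\dim\XX_2>0$. But the rotations of
$\XX_2$ about $x$ preserve $Y$, a contradiction.

So $\Lambda$ is not Zariski dense in $\Res_{K/\Q}\G$. If the Lie
algebra of $H$ is absolutely simple, it equals $\fg\otimes_KK_v$ for a
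real place $v$, and then $\Lambda$ is not Zariski dense in $\G$ either.
For the last assertion, repeat the principal case of
Lemma~\ref{lem:index} for the $\Q$-group $\Res_{K/\Q}\G$. Its principal
congruence subgroups are those with $J$ generated by a rational
integer, and \eqref{eq:count} applies to it and to its subgroups.
\end{proof}

We add two remarks.

\subsection{}
Proposition~\ref{prop:lower} and part~1 of the proof hold for all
finite coverings. So $\absys_k\asymp\log^kd$ for $k\le r_1'$ along any
sequence with injectivity radius $\gg\log d$. Part~2 gives the exponent
$l/\dim\G+\epsilon$ for principal coverings, which is
$\frac14+\epsilon$ for $H=\SL_3(\R)$.

\subsection{}\label{rem:subfield}
The density condition in (iii) is not automatic. Let $B$ be an
indefinite quaternion algebra over $\Q$, let $K$ be an imaginary
quadratic field that does not split $B$, and let
$\G=\SL_1(B\otimes K)$. Then $\XX=\Hy^3$, and an arithmetic subgroup
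$\Lambda$ of $\SL_1(B)$ gives a closed totally geodesic surface in $M$.
The group $\Lambda$ is Zariski dense in $\G$. By strong approximation
it maps onto $\G(\cO/\fp)\cong\SL_2(\F_p)$ for almost all primes $\fp$
of degree one. In the principal coverings with $J=\fp$ the lifts of the
surface therefore have area $\asymp d$. Neither our argument nor that
of \cite{BW} gives $\gamma_2<1$ for these coverings, and we do not know
whether it holds.

\section{Non-principal coverings}\label{sec:level}

It remains to prove \eqref{eq:level} for all regular congruence
coverings. It follows at once from the next lemma. The proof is the
familiar commutator argument for normal subgroups of congruence groups;
compare \cite{LarLub}.

\begin{lemma}
There is a nonzero ideal $D$, independent of the covering, such that
$\Delta'\supset\Delta\bigl((DI)^4\bigr)$.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be the closures of $\Delta$ and $\Delta'$ in
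$\G(\widehat\cO)$. Since $\Delta'$ contains some $\Delta(J)$, the group
$U'$ is open and normal in $U$, and $U'\cap\Delta=\Delta'$. Given a
prime $\fp$, let $G_j$ be the kernel of reduction modulo $\fp^j$ in the
factor $G_0=\G(\cO_\fp)$, and let
$\fg_j=\fp^j\fg_\cO\otimes\cO_\fp$. Choose $D$ so divisible that the
following hold for every $\fp$, with $c=v_\fp(D)$.
\begin{itemize}
\item[(a)] $G_c\subset U$.
\item[(b)] For $j>c$ the logarithm maps $G_j$ bijectively to $\fg_j$,
and induces an isomorphism $G_j/G_{2j-c}\cong\fg_j/\fg_{2j-c}$.
\item[(c)] The $\cO$-span of $\Ad\Delta$ contains $D\End(\fg_\cO)$.
\item[(d)] If $c=0$, then $G_0/G_1$ is perfect and is simple modulo its
center, and the center acts trivially on $\fg_0/\fg_1$.
\end{itemize}
Here (a) expresses that $U$ is open. The series for $\log$ and $\exp$
give (b) whenever $c\ge v_\fp(p)$, where $p$ is the residue
characteristic, and also for $c=0$ if $p$ is odd and unramified.
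Property (c) comes from Burnside's theorem, as $\Ad\Delta$ is
absolutely irreducible. Property (d) holds for almost all $\fp$ by
Tits' simplicity theorem \cite[Theorem~24.17]{MT}, as $\G$ is simply
connected.

Fix $\fp$ and put $e=v_\fp(I)$. Choose $g\in\Delta'$ with
$(\Ad g-1)\fg_0\not\subset\fg_{e+1}$. Let $j>e+2c$. For $x\in G_j$ and
$y\in\Delta$, the element $y[g,x]y^{-1}$ lies in $U'\cap G_j$, and its
logarithm is congruent to
\[
\Ad y\,(\Ad g-1)\log x\pmod{\fg_{2j-c}} .
\]
For fixed $y$ these vectors form an $\cO_\fp$-module. By (c), the sum
of these modules over $y$ contains $\fg_{j+e+c}$. Since $2j-c>j+e+c$,
it follows from (b) that $G_i\subset U'G_{i+1}$ for every $i>2e+3c$.
The open group $U'$ contains $G_i$ for large $i$, so descending
induction gives $U'\supset G_{2e+3c+1}$.

If $e+c>0$, this implies $U'\supset G_{4(e+c)}$. If $e=c=0$, then
$(U'\cap G_0)/G_1$ is a normal subgroup of $G_0/G_1$ that contains all
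commutators with the noncentral image of $g$. By (d) it is the whole
group, and again $U'\supset G_{4(e+c)}$. Being closed, $U'$ contains
the product of these subgroups over all $\fp$. Intersecting with
$\Delta$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And}
M.~T. Anderson, \emph{Complete minimal varieties in hyperbolic space},
Invent. Math. \textbf{69} (1982), 477--494.

\bibitem{BW}
M.~Belolipetsky and S.~Weinberger, \emph{Growth of $k$-dimensional
systoles in congruence coverings}, Geom. Funct. Anal. \textbf{34}
(2024), 979--1005; arXiv:2302.03196.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{CMW}
C.~Connell, D.~B. McReynolds, and S.~Wang, \emph{The natural flow and
the critical exponent}, arXiv:2302.12665.

\bibitem{FF}
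H.~Federer and W.~H. Fleming, \emph{Normal and integral currents},
Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem{FL}
M.~Fr\k{a}czyk and B.~Lowe, \emph{Minimal submanifolds and waists of
locally symmetric spaces}, arXiv:2412.01510.

\bibitem{Gromov83}
M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom.
\textbf{18} (1983), 1--147.

\bibitem{Gromov96}
M.~Gromov, \emph{Systoles and intersystolic inequalities}, Actes de la
Table Ronde de G\'eom\'etrie Diff\'erentielle (Luminy, 1992), Soc.
Math. France, 1996, 291--362.

\bibitem{GL}
L.~Guth and A.~Lubotzky, \emph{Quantum error correcting codes and
4-dimensional arithmetic hyperbolic manifolds}, J. Math. Phys.
\textbf{55} (2014), 082202.

\bibitem{Isl}
H.~Isleifsson, \emph{Linear isoperimetric inequality for homogeneous
Hadamard manifolds}, arXiv:2203.09166.

\bibitem{LarLub}
M.~Larsen and A.~Lubotzky, \emph{Normal subgroup growth of linear
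groups: the $(G_2,F_4,E_8)$-theorem}, arXiv:1108.1044.

\bibitem{Leu}
E.~Leuzinger, \emph{Optimal higher-dimensional Dehn functions for some
CAT(0) lattices}, Groups Geom. Dyn. \textbf{8} (2014), 441--466.

\bibitem{Lyt}
A.~Lytchak, \emph{Euclidean filling inequalities in CAT(0) spaces},
arXiv:2611.13159.

\bibitem{MT}
G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite
groups of Lie type}, Cambridge University Press, 2011.

\bibitem{Mos}
G.~D. Mostow, \emph{Strong rigidity of locally symmetric spaces},
Princeton University Press, 1973.

\bibitem{Nori}
M.~V. Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent. Math.
\textbf{88} (1987), 257--275.

\bibitem{PR}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number
theory}, Academic Press, 1994.

\bibitem{PrRag}
G.~Prasad and M.~S. Raghunathan, \emph{Cartan subgroups and lattices in
semi-simple groups}, Ann. of Math. (2) \textbf{96} (1972), 296--317.

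\bibitem{Tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20}
(1972), 250--270.

\bibitem{Vdo}
E.~P. Vdovin, \emph{Maximal orders of abelian subgroups in finite
simple groups}, Algebra and Logic \textbf{38} (1999), 67--83.

\end{thebibliography}

\end{document}
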